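\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\vs}{\varsigma}
\newcommand{\G}{\Gamma}
\newcommand{\dl}{\delta}
\newcommand{\les}{\lesssim}

\begin{document}

\title{Sharp ill-posedness of the cubic nonlinear half-wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the cubic nonlinear half-wave equation (NHW) on $\R$ is locally well-posed in $H^s$ if and only if $s\ge\frac12$. The new results are:
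(i) norm inflation at every initial condition in $H^s$, $0<s<\frac12$, on $\R$ and on $\T$;
(ii) instantaneous loss of $H^s(\R)$-regularity for a dense set of data, in the same range;
(iii) failure of continuity of the defocusing solution map in $L^2(\R)$, at a dense set of data and on every time interval.
The last result contrasts with the continuity in $L^2$ of the flow of the cubic Szeg\H{o} equation, the resonant model of NHW.
\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem for the cubic nonlinear half-wave equation (NHW)
\begin{equation}\label{HW}
i\pa_tu-|D|u=\mu|u|^2u,\qquad u(0)=u_0,
\end{equation}
on $\M=\R$ or $\T$, with $\mu=1$ (defocusing) or $\mu=-1$ (focusing). The $L^2$-norm is conserved, $L^2(\R)$ is critical for the scaling, and $H^{1/2}$ is the energy space. A solution is called smooth if it is continuous in time with values in $H^\infty$.

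\begin{definition}\label{DEF}
NHW is \emph{locally well-posed in $H^s$} if, for each ball $B\subset H^s$, there are $T>0$ and a continuous map $B\to C([-T,T];H^s)$ which agrees with the smooth solutions as long as they exist.
\end{definition}

\subsection{Known results}
NHW is locally well-posed in $H^s$ for $s\ge\frac12$, and defocusing solutions are global \cite{GG12,KLR,Poc}; see \cite[Proposition 1.2]{CP}. Choffrut and Pocovnicu \cite{CP} proved norm inflation in $H^s(\R)$ for $s<0$; see \cite{Oh} for general initial conditions.

For $0\le s<\frac12$, continuity of the solution map remained undecided. The map is not uniformly continuous on bounded sets of $H^s(\R)$ if $0<s<\frac12$, or if $s=0$ and $\mu=-1$, and it is not $C^3$ on $L^2(\R)$ \cite{CP}. Georgiev, Tzvetkov, and Visciglia \cite{GTV} had obtained the failure of uniform continuity in $H^s(\T)$, $\frac14<s<\frac12$. Both papers leave open the existence of a merely continuous flow. For the defocusing equation in $L^2(\R)$, even uniform continuity is posed as an open question in \cite{CP}. The recent cascades of Chen \cite{Ch1,Ch2} concern long times and $s>\frac12$.

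\subsection{Ill-posedness below the energy space}
Let $Y\supset H^{1/2}(\R)$ be the Yudovich-type space with norm $\|f\|_Y=\sup_{q\ge2}q^{-1/2}\|f\|_{L^q(\R)}$.

\begin{theorem}[Ill-posedness of NHW]\label{THM}
\leavevmode

\noindent{\rm(i) (Norm inflation, $0<s<\frac12$).} Let $\mu=\pm1$, $\M=\R$ or $\T$, and $u_0\in H^s(\M)$. For every $\eps>0$ there are a smooth solution $u$ and a time $0<t<\eps$ with
\[\|u(0)-u_0\|_{H^s}<\eps,\qquad\|u(t)\|_{H^s}>\eps^{-1}.\]

\noindent{\rm(ii) (Loss of regularity, $0<s<\frac12$).} Let $\mu=\pm1$. For a dense set of $u_0\in H^s(\R)$ there are $T>0$ and a solution $u\in C([-T,T];Y)$, unique in $L^\infty([-T,T];Y)$, such that $u(t)\notin H^s(\R)$ whenever $0<|t|\le T$.

\smallskip
\noindent{\rm(iii) (Failure of continuity, $s=0$).} Let $\mu=1$. For a dense set of $u_0\in L^2(\R)$ there are smooth solutions $u^{J,0},u^{J,1}$, $J\ge1$, such that $u^{J,0}(0)\to u_0$ and $u^{J,1}(0)\to u_0$ in $L^2(\R)$, while
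\[\liminf_{J\to\infty}\|u^{J,1}-u^{J,0}\|_{L^\infty([0,T];L^2)}>0\qquad\text{for all }T>0.\]
\end{theorem}

\begin{corollary}
For either sign, NHW is locally well-posed in $H^s(\R)$ if and only if $s\ge\frac12$.
\end{corollary}

\begin{proof}
By Theorem \ref{THM} and the results recalled above, only the case $s=0$, $\mu=-1$ remains. Krieger, Lenzmann, and Rapha\"el \cite{KLR} constructed a solution in $C([t_*,0);H^{1/2})$ whose mass concentrates at a point as $t\to0^-$. It is bounded in $L^2$ and has no limit there. Well-posedness in $L^2$, applied from a time close to $0$, would provide such a limit.
\end{proof}

\subsection{Relation to the cubic Szeg\H{o} equation}
Small positive-frequency solutions of NHW follow the Szeg\H{o} equation $i\pa_tV=\Pi_+(|V|^2V)$ for long times \cite{GG12,Poc}, where $\Pi_+$ projects on nonnegative frequencies. The Szeg\H{o} flow was extended to $BMO_+$ by G\'erard and Koch \cite{GK}, and continuously to $L^2_+(\T)$ and $L^2_+(\R)$ by G\'erard and Pushnitski \cite{GP1,GP2}. Part (i) comes from the Szeg\H{o} dynamics; see Remark \ref{REM:SZ}. Part (iii) relies on the interaction between waves moving in opposite directions, which that model discards.

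\subsection{Comments on the proofs and further remarks}
All our solutions are built from the rational functions $w+cz/(1-pz)$ with $z=e^{iN(x-t)}$ and $N\gg1$. G\'erard and Grellier \cite{GG10} found that this family is invariant under the Szeg\H{o} flow. For $|p|$ near $1$, such a function is a constant plus a train of thin spikes which carry almost no mass.

For part (i), we run backwards their explicit solution with datum $z+\eps$. The spikes are initially small in $H^s$, because $s<\frac12$. They then absorb the mass of the constant and carry it to high frequency. This solution is inserted in NHW by geometric optics, a method used for norm inflation in \cite{CCT,CK}. Part (ii) is a gluing argument in the spirit of \cite{BL,Ch2}.

For part (iii), we drive the spikes with a weak left-moving wave at their own frequency. This makes their dynamics hyperbolic, so a cell of tiny mass acts as an amplifier. A related exponential behavior, with a strong driving wave, appears on $\T$ in the works of Xu \cite{Xu} and Chen \cite{Ch1}. We place infinitely many cells far apart, each on its stable direction. When one cell is excited, it sends a signal through the tail of the kernel of $|D|$, and this signal excites the preceding, larger cell. An arbitrarily remote perturbation thus reaches the first cell. A transfer from infinitely small scales also underlies the construction of Coiculescu and Palasek \cite{CoP} for the Navier--Stokes equations.

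\begin{remark}
The focusing case $s=0$ of the corollary uses large mass and the uniformity of $T$ in Definition \ref{DEF}. We do not decide whether the focusing flow is continuous on small balls of $L^2(\R)$, and we prove nothing in $L^2(\T)$.
\end{remark}

\emph{Organization of the paper.} Section \ref{S2} contains the approximation lemmas. Parts (i) and (ii) are proved in Section \ref{S3}, and part (iii) in Section \ref{S4}.

\section{Approximation of NHW by modulated Szeg\H{o} profiles}\label{S2}

We use the variable $y=x-t$, in which NHW reads
\[i\pa_tu=Lu+\mu\N(u),\qquad L=|D|-D,\quad\N(u)=|u|^2u.\]
The group $S(t)=e^{-itL}$ is the identity on the range of $\Pi_+$. On the range of $\Pi_-=1-\Pi_+$, it is the translation $f\mapsto f(\cdot+2t)$. We write $P_{>K}$ and $P_{\le K}$ for the projections on $|\xi|>K$ and $|\xi|\le K$.

Let $A$ be the algebra of functions whose Fourier transform is a finite measure, normalized by $\|e^{iky}\|_A=1$. For $0<\dl\le1$, set
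\[\|f\|_{X_\dl}=\|f\|_A+\dl^{-1/2}\|f\|_{L^2},\qquad[f]_\dl=\dl^{-1/2}\|f\|_{L^2}+\dl^{1/2}\|\pa_yf\|_{L^2}.\]
The group $S(t)$ is isometric on $A$ and $X_\dl$, and $\|fg\|_{X_\dl}\le\|f\|_A\|g\|_{X_\dl}$. By Cauchy--Schwarz, for $K\dl\gtrsim1$,
\begin{equation}\label{bern}
\|f\|_{X_\dl}\les[f]_\dl,\qquad\|P_{>K}f\|_{X_\dl}\les(K\dl)^{-1/2}[f]_\dl,\qquad\|P_{\le K}f\|_{X_\dl}\les K^{1/2}\|f\|_{L^2}.
\end{equation}
The equation is locally well-posed in $A$, and smoothness persists while the $A$-norm stays bounded.

\begin{lemma}[Stability]\label{L:stab}
Let $Z=A$ or $X_\dl$. Suppose that $\|v\|_A\le B$ on $[0,T]$ and
\[v(t)=S(t)u_0-i\int_0^tS(t-t')\big(\mu\N(v)+F\big)dt'+e(t).\]
If $\epsilon:=e^{12B^2T}\sup_t\|e\|_Z<B$, then the solution of $i\pa_tu=Lu+\mu\N(u)+F$, $u(0)=u_0$, exists on $[0,T]$, and $\|u-v\|_Z\le\epsilon$. The same holds for negative times.
\end{lemma}

\begin{proof}
While $\|u-v\|_A\le B$, we have $\|\N(u)-\N(v)\|_Z\le12B^2\|u-v\|_Z$. Apply Gronwall's inequality and a continuity argument.
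\end{proof}

\begin{lemma}[Averaging]\label{L:avg}
Let $N\dl\ge2$, $a=\sum_{n\ge1}a_n(t,y)e^{inNy}$, and $q=\sum_{n\le-1}q_n(t,y)e^{inNy}$. Suppose that
\[\sum_n\sup_{|t|\le T}\big([a_n]_\dl+[\pa_ta_n]_\dl+[q_n]_\dl+\dl^{-1/2}\|\pa_tq_n\|_{L^2}\big)\le B.\]
Then, for $|t|\le T$,
\[\Big\|\int_0^tS(t-t')(La+q)\,dt'\Big\|_{X_\dl}\les\frac{(1+T)B}{(N\dl)^{1/2}},\qquad\|a\|_{L^2}^2=\sum_n\|a_n\|_{L^2}^2+O(B^2/N).\]
\end{lemma}

\begin{proof}
We have $La=L\Pi_-a$ and $S(t-t')L=-i\pa_{t'}S(t-t')$. After integration by parts, the contribution of $La$ is controlled by $\Pi_-a$ and $\Pi_-\pa_ta$. Both are $O(B(N\dl)^{-1/2})$ by \eqref{bern}, as is the contribution of the terms $P_{>N/2}q_n$. The rest of $q$ has frequencies at most $-N/2$, where the symbol of $L$ is at least $N$. Integration by parts in time then gains $N^{-1}$, which suffices by the last bound in \eqref{bern}. For the $L^2$-norm, integrate the cross terms by parts in $y$.
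\end{proof}

The next computation goes back to \cite{GG10}; see also \cite{Xu}.

\begin{lemma}[Rational profiles]\label{L:alg}
Let $\vs\ge0$ and $w=w(t)\in\mathbb C$. Let $(\G,p)$ solve
\begin{equation}\label{ode}
i\pa_t\G=\big(|w|^2+\tfrac12\vs^2\big)\G+\vs wp\bar\G,\qquad i\pa_tp=\vs\bar w\G^2+\vs^2|\G|^2p,
\end{equation}
with $|\G|^2+|p|^2=1$ and $\G\neq0$ initially. These two conditions persist. Set
\begin{equation}\label{aQ}
a=\frac{\vs\G^2e^{i\theta}}{1-pe^{i\theta}},\qquad Q=2\vs^2|\G|^2w+\vs^3\G^2\bar p.
\end{equation}
Then $\N(w+a)=\N(w)+Q+i\pa_ta+q$, where $q$ has only negative Fourier modes in $\theta$. Moreover, $|a|\le2\vs$, and the mean of $|a|^2$ in $\theta$ is $\vs^2|\G|^2$.
\end{lemma}

\begin{proof}
Put $z=e^{i\theta}$, $c=\vs\G^2$, $k=z/(1-pz)$, and $v=w+ck$. Then $\bar v=\bar w+\bar c/(z-\bar p)$, so the nonnegative modes of $v^2\bar v$ form
\[\bar wv^2+\bar c\,\frac{v(z)^2-v(\bar p)^2}{z-\bar p}=\bar w(w+ck)^2+\vs^2|\G|^2(1+pk)\Big(2w+ck+\frac{c\bar p}{|\G|^2}\Big).\]
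Compare the coefficients of $1,k,k^2$ with $\pa_ta=(\pa_tc)k+c(\pa_tp)k^2$. The other claims are immediate.
\end{proof}

\section{Norm inflation for NHW in $H^s$, $0<s<\frac12$}\label{S3}

Parts (i) and (ii) of Theorem \ref{THM} follow from one statement.

\begin{proposition}\label{P:infl}
Let $0<s<\frac12$, $\eps>0$, and $0<t_0\le T$. Let $w$ be a smooth solution on $[-T,T]$. If $\M=\T$, assume that $T=t_0$ is sufficiently small in terms of $s$, $\eps$, and $w(0)$. Then there is $B<\infty$ such that, for arbitrarily large $R$, some smooth solution $u$ on $[-T,T]$ satisfies
\begin{gather*}
\|u(0)-w(0)\|_{H^s}\le\eps,\qquad\|u-w\|_{L^\infty_{t,y}}\le B,\qquad\|u-w\|_{L^\infty_tL^2}\le BR^{-s},\\
R^s\|P_{>R}u(t)\|_{L^2}\ge\eps^{-1}\qquad\text{for }t_0\le|t|\le T.
\end{gather*}
\end{proposition}

We first recall the solution of \cite{GG10}, after a shift in time.

\begin{lemma}\label{L:rabi}
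Let $0<\nu<1$ and $\Omega=\sqrt{4+\nu^2}$. The Szeg\H{o} equation on $\T$ has a smooth solution $V=V_0(t)+V_1(t,\theta)$ with $|V_0|^2\le2$ and $V_1$ of mean zero. The mean of $|V_1|^2$ is
\[\kappa(t)=\sin^2(\nu\Omega t/2)+\nu^2\Omega^{-2}\cos^2(\nu\Omega t/2),\]
and the mean of $|\pa_\theta V_1|^2$ is at most $2/\kappa(t)$.
\end{lemma}

\begin{proof}
Solve the linear system $i\dot\alpha=\nu^2\alpha+\nu p$, $i\dot p=\nu\alpha$, with $(\alpha,p)(0)=(\nu,2)/\Omega$. Then $|\alpha|^2=\kappa$, $|\alpha|^2+|p|^2=1$, and $2\operatorname{Re}(\bar p\alpha)=\nu|p|^2$. Set $\G=e^{-it/2}\alpha$ and $V_0=e^{-it}(\nu\alpha+p)$. We obtain
\[|V_0|^2=\nu^2+|p|^2,\qquad\bar V_0\G+p\bar\G=\nu e^{it/2}.\]
These identities give \eqref{ode} with $\vs=1$ and $w=V_0$, and also $i\dot V_0=\N(V_0)+Q$. Take $V_1=a$ in Lemma \ref{L:alg}. Its $n$th Fourier coefficient has squared modulus $\kappa^2(1-\kappa)^{n-1}$.
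\end{proof}

\begin{proof}[Proof of Proposition \ref{P:infl}]
Let $\psi_0(y)=e^{-1/(1-y^2)}\mathbf 1_{|y|<1}$. By the Riemann--Lebesgue lemma, there are $c,\lambda_0>0$ such that $\int\psi_0^2\sin^2(\lambda\psi_0^2)\ge c$ for $|\lambda|\ge\lambda_0$. Let $H$ be a large multiple of $\eps^{-1}$. Choose an integer $K\ge4$ and $\nu>0$ with $H^2(K^{-2s}+\nu^{2-4s})\ll\eps^2$. For $y_0\in\M$ and an integer $N\to\infty$, set
\begin{gather*}
\omega=\frac{\lambda_0}{\nu t_0},\qquad\dl=\frac{H^2}{\omega(KN)^{2s}},\qquad\rho(y)=\sqrt\omega\,\psi_0\Big(\frac{y-y_0}{\dl}\Big),\\
a(t,y)=\rho\,e^{iNy}\,V(\mu\rho^2t,KNy).
\end{gather*}
Since $s<\frac12$, we have $N\dl\to\infty$. Split $a=a^{\rm lo}+a^{\rm hi}$ according to $V=V_0+V_1$.

\emph{Size of the profile.} For large $N$, Lemmas \ref{L:avg} and \ref{L:rabi} give
\[\|a^{\rm lo}(0)\|_{H^s}^2\les\omega\dl N^{2s},\qquad\|a^{\rm hi}(0)\|_{L^2}^2\les\omega\dl\nu^2,\qquad\|a^{\rm hi}(0)\|_{H^1}^2\les\omega\dl(KN)^2\nu^{-2}.\]
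By interpolation, $\|a(0)\|_{H^s}^2\les H^2(K^{-2s}+\nu^{2-4s})\ll\eps^2$. Put $R=KN/2$. For $t_0\le|t|\le T$, \eqref{bern} and Lemma \ref{L:avg} give
\begin{equation}\label{low}
\|P_{>R}a(t)\|_{L^2}^2=\int\rho^2\kappa(\rho^2t)\,dy+o(\dl)\ge c\,\omega\dl+o(\dl).
\end{equation}
Also $\|a\|_{X_\dl}\le C_1\sqrt\omega$ on $[-T,T]$, where $C_1$ depends only on $\nu$ and $\omega T$.

\emph{The error.} We have $i\pa_ta=\mu\N(a)-\mu q$, where $q$ contains only the harmonics $e^{i(1+Kn)Ny}$ with $n\le-1$. These are negative. Lemma \ref{L:avg} therefore shows that $w+a$ satisfies the hypothesis of Lemma \ref{L:stab}, with $F=0$ and
\[\|e\|_{X_\dl}\les o(1)+T\,C_1\sqrt\omega\,\sup_t\big(C_1\sqrt\omega+\|w\|_A\big)\|\chi w\|_A.\]
Here $\chi$ is a fixed cutoff equal to $1$ near $y_0$, and the second term bounds the contribution of $\N(w+a)-\N(w)-\N(a)$.

On $\R$, we make $\sup_t\|\chi w\|_A$ as small as we wish by taking $y_0$ large. On $\T$, the product $\omega T=\lambda_0/\nu$ is fixed. Hence both this term and the exponential factor in Lemma \ref{L:stab} remain bounded as $t_0\to0$, while $\omega\to\infty$. In both cases, the solution $u$ with datum $w(0)+a(0)$ exists on $[-T,T]$, and
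\[\|u-w-a\|_{X_\dl}\le\tfrac14\sqrt{c\,\omega}\qquad\text{for large }N.\]
This gives the two bounds on $u-w$, since $\sqrt\dl$ is a fixed multiple of $R^{-s}$. Finally, $\|P_{>R}w\|_{L^2}=O(N^{-1})=o(\sqrt\dl)$. So \eqref{low} yields $R^s\|P_{>R}u(t)\|_{L^2}\gtrsim H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM} (i) and (ii)]
For (i), approximate $u_0$ by a smooth function and apply the proposition with a small $T=t_0$.

For (ii), let $u^{(0)}$ be any smooth solution on some interval $[-T,T]$. Construct $u^{(j)}$ from $u^{(j-1)}$ by the proposition, with $2^{-j}\eps$ in place of $\eps$ and $t_0=T/j$. Since $B_j$ is fixed before $R_j$, we can take $R_j$ so large that
\[\|u^{(j)}-u^{(j-1)}\|_{L^\infty_tY}\le2^{-j},\qquad\|u^{(j)}-u^{(j-1)}\|_{L^\infty_tL^2}\le2^{-j}\min_{1\le k<j}R_k^{-s}.\]
The first bound follows by interpolation between $L^2$ and $L^\infty$. The limit $u\in C([-T,T];Y)$ is a solution, and $\|u(0)-u^{(0)}(0)\|_{H^s}\le\eps$. For $|t|\ge T/j$ we have $R_j^s\|P_{>R_j}u(t)\|_{L^2}\ge2^j/\eps-1$. Hence $u(t)\notin H^s$ for $t\ne0$.

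Uniqueness is Yudovich's argument. If $u,v\in L^\infty_tY$ are solutions and $m=\|u-v\|_{L^2}^2$, H\"older's inequality gives $|m'|\le Cq\,m^{1-1/q}$ for all $q\ge2$. If $m(0)=0$, then $m(t)\le(C|t|)^q$. Let $q\to\infty$ and iterate in time.
\end{proof}

\begin{remark}\label{REM:SZ}
The same proof gives part (i) for the Szeg\H{o} equation in $H^s_+(\M)$. One uses the approximate solution $w+\Pi_+a$ and notes that $\Pi_-a$ and $\Pi_+q$ are $O((N\dl)^{-1/2})$ in $X_\dl$, by \eqref{bern}.
\end{remark}

\section{Failure of continuity of the solution map of the defocusing NHW in $L^2(\R)$}\label{S4}

In this section, $\mu=1$ and $X=X_1$. Theorem \ref{THM} (iii) is a consequence of the following proposition.

\begin{proposition}\label{P:L2}
Let $\phi\in C_c^\infty(\R)$ and $\eps>0$. There are $u_0\in L^2$ with $\|u_0-\phi\|_{L^2}<\eps$, positive numbers $\tau_j\to0$ and $M_j$, and smooth solutions $u^{J,\iota}$, $\iota\in\{0,1\}$, such that $u^{J,\iota}(0)\to u_0$ in $L^2$ as $J\to\infty$, and
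\[\|u^{J,1}(\tau_j)-u^{J,0}(\tau_j)\|_{L^2}\ge\tfrac12M_j^{1/2}\qquad\text{for all }J\ge j\ge1.\]
\end{proposition}

For a compact interval $I$, let $\|\cdot\|_I$ be the quotient norm on the restrictions of $A$ to $I$. It is an algebra norm, and $\|f\|_I\les\sup_I|f|+|I|\sup_I|\pa_yf|$. Implicit constants depend only on $\phi$ and on fixed cutoffs. The parameter $\s_1$ below is taken sufficiently large.

\subsection{The cells}
Let $\psi_0$ be as in Section \ref{S3}. Fix $0\le\varphi\in C_c^\infty((-1,0))$ with $\int\varphi=2$. Fix $\chi_0\in C_c^\infty((-\frac34,\frac34))$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $[-\frac12,\frac12]$. Set $y_0=0$ and
\[\s_{j+1}=\s_j^{10^4},\quad\tau_j=\s_j^{-1/100},\quad g_j=\s_j^{-200},\quad R_j=\s_j^{90},\quad d_j=\s_j^{100},\quad y_j=y_{j-1}+d_j.\]
When working with the $j$th cell, we drop the index $j$ and put the origin at $y_j$. With this convention, define
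\begin{gather*}
I=[-2\tau^2,2\tau^2],\qquad\psi=\psi_0(y/\tau^2),\qquad\vs=\s\chi_0(y/2\tau^2),\qquad\chi=\chi_0(y/R),\\
\Theta=\s^2(t+y/2),\qquad h=\cos(\s^2y/2),\qquad M=\s^2g^2\int\psi^2h^2\,dy\sim\s^2g^2\tau^2.
\end{gather*}
Note that $\vs=\s$ on the support of $\psi$. The size of the signal received by cell $j$ and the gain of the cell are measured by
\[\eta_j=\frac{M_{j+1}\s_{j+1}^{-3/2}}{2\pi d_{j+1}^2},\qquad\zeta_j=\s_j\tau_j\eta_j,\qquad\Lambda_j=\log\zeta_j^{-2}.\]
Thus $\s_{j+1}^{-600}\le\eta_j\le\zeta_j\le\s_{j+1}^{-599}$ and $\Lambda_j\sim\log\s_j$.

Each cell contains a left-moving \emph{pump} $b$ and a static \emph{target} $r$:
\begin{gather*}
b=i\beta(y+2t)e^{-i\Theta},\qquad\beta(x)=\frac{\Lambda}{\s\tau}\,\varphi\Big(\frac x\tau-2\Big),\\
r=\s^{-3/2}\pa_y^2\big[\varphi(y/\tau_{j-1})e^{i\s_{j-1}^2y/2}\big]\quad(j\ge2),\qquad r_1=0.
\end{gather*}
Put $W=b+r$. Since $\Pi_+b$ and $\Pi_-r$ are smaller than any power of $\s^{-1}$,
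\begin{equation}\label{W}
\|b\|_X\le\tfrac12\s^{-0.98},\qquad\|r\|_X\le\s^{-1.49},\qquad\|S(t)W(0)-W(t)\|_X\le\s^{-10}.
\end{equation}
Finally, let $\lambda(t)=\s\beta(2t)$ and $E(t)=\exp\int_0^t\lambda$. Then $E=1$ for $t\le\tau/2$, and $E=\zeta^{-2}$ for $t\ge\tau$.

\subsection{Two linear estimates}
The symbol of $L$ is $2$-Lipschitz, so $\|[L,\chi_*]f\|_X\le2\|\pa_y\chi_*\|_A\|f\|_X$ for any cutoff $\chi_*$. Suppose that $i\pa_tv=Lv+V_1v+V_2\bar v+F$ with $\int(\|V_1\|_A+\|V_2\|_A)dt\les1$. For real $\chi_*$, Gronwall's inequality gives
\begin{equation}\label{loc}
\|\chi_*v(t)\|_X\les\|\chi_*v(0)\|_X+\int_0^t\big(\|\chi_*F\|_X+\|[L,\chi_*]v\|_X\big)dt'.
\end{equation}
Only the values of $V_1,V_2$ on the support of $\chi_*$ matter here. For $|y|\ge3$ and $0\le t\le1$, the kernels of $L$ and $S(t)$ are, respectively,
\begin{equation}\label{ker}
-\frac1{\pi y^2}\qquad\text{and}\qquad\frac{it}{\pi y(y+2t)}.
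\end{equation}

\begin{lemma}[Isolation of a cell]\label{L:iso}
Let $i\pa_tv=Lv+\N(v)+F$ on $[0,T]$, $T\le1$. Suppose that, on $|y|\le2R$, we have $v(0)=W(0)$ and $F$ coincides with a function of $X$-norm at most $\s^{-3}$. Suppose also that $v=\tilde v+a$, where $\|\tilde v\|_X\le\s$, $\int_0^T\|\tilde v\|_X^2\les1$, $\|a\|_{L^1}\le\s$, and $a$ vanishes on $|y|\le d/2$. Then $\|\chi v-W\|_X\le\s^{-2.9}$.
\end{lemma}

\begin{proof}
Let $\tilde\chi=\chi_0(y/2R)$. The commutators $[L,\chi]v$ and $[L,\tilde\chi]v$ are $O(\s/R)$ in $X$; for the part $a$, use \eqref{ker}. So \eqref{loc} gives $\|\tilde\chi v\|_X\les\s^{-0.98}$. Hence $\chi\N(v)=\chi\N(\tilde\chi v)=O(\s^{-2.94})$. Conclude by Duhamel's formula for $\chi v$ and \eqref{W}.
\end{proof}

Where $\vs=\s$, the substitution $\G=e^{-i\Theta/2}G$ turns the first equation in \eqref{ode} into
\begin{equation}\label{G}
i\pa_tG=|w|^2G+\s wp\,e^{i\Theta}\bar G.
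\end{equation}
We regard \eqref{G} as a real-linear equation on all of $I$.

\begin{lemma}[Hyperbolicity]\label{L:hyp}
Suppose that $\|w-b\|_I\le\s^{-1.4}$ and $\|p-1\|_I\le\s^{-1}$ on $[0,T]$, $T\le1$. Let $t,t'\in[0,T]$ and $k=E(t)/E(t')$. Every solution of \eqref{G} satisfies
\[\big\|G(t)-k\operatorname{Re}G(t')-ik^{-1}\operatorname{Im}G(t')\big\|_I\le\tau^{1/2}\max(k,k^{-1})\|G(t')\|_I.\]
\end{lemma}

\begin{proof}
The equation reads $\pa_tG=\lambda(t)\bar G+\mathcal E(t)G$, where
\[\mathcal EG=-i|w|^2G-(i\s wp\,e^{i\Theta}+\lambda)\bar G.\]
We have $\s\int\|\beta(\cdot+2t)-\beta(2t)\|_I\,dt\les\Lambda\tau$. Hence $\int_0^T\|\mathcal E\|\,dt\les\Lambda\tau+\s^{-0.4}\ll\tau^{1/2}$. The stated main term solves the equation with $\mathcal E=0$, and Gronwall's inequality gives the claim.
\end{proof}

\subsection{The initial data}
We define spike trains $a_j^0,a_j^1\in C_c^\infty(I_j)$ inductively, with $\|a_j^0\|_X\le\s_j^{11}$. Let $U_j$ be the solution of NHW with datum
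\[\phi+\sum_{k\le j+1}W_k(0)+\sum_{k<j}a_k^0.\]
This datum has $X$-norm at most $\frac12\tau_j^{-1/4}$, so
\begin{equation}\label{U}
\|U_j(t)\|_X\le\tau_j^{-1/4}\qquad\text{for }0\le t\le\tau_j.
\end{equation}
On this interval, Lemma \ref{L:iso} applies to $U_j$, with $a=0$, in both cells $j$ and $j+1$.

Solve \eqref{G} with $(w,p)=(U_j,1)$ backwards from $G(\tau)=i\zeta^2$. Divide this solution by the real function $|G(0,y)|$ and call the result $G^*$. By Lemma \ref{L:hyp},
\begin{equation}\label{Gstar}
\|E(t)G^*(t)-i\|_I\les\tau^{1/2}\quad\text{on }[0,\tau],\qquad|G^*(0)|=1.
\end{equation}
For $\iota\in\{0,1\}$, set
\begin{equation}\label{init}
\begin{gathered}
G(0)=G^*(0)+\iota\zeta h,\qquad\G(0)=g\zeta\big(\psi+e^{-\s^3}\big)e^{-i\s^2y/4}G(0),\\
p(0)=\big(1-|\G(0)|^2\big)^{1/2}.
\end{gathered}
\end{equation}
Let $a_j^\iota$ be the function $a$ in \eqref{aQ}, evaluated at $\theta=N_jy$. The frequency $N_j$ will be chosen in Lemma \ref{L:hom}, in terms of the objects defined so far.

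We check the bound on $a_j^0$, for any $N_j$. Put $x=g^2\zeta^2(\psi+e^{-\s^3})^2$, so that $e^{-3\s^3}\le x\le\frac12$. From $|\psi_0'|\le2\psi_0\log^2\psi_0$ we get $\tau^2|\pa_yx|\les\s^6x$. Therefore
\[\|a_j^0\|_X\les\s\sum_{n\ge0}\|x(1-x)^{n/2}\|_I\les\s^7\sum_{n\ge0}\frac{e^{-n\min x/4}}{1+n}\les\s^{10}.\]

We now define $u^{J,\iota}$ as the solution with datum
\[\phi+\sum_{k\le J+1}W_k(0)+\sum_{k<J}a_k^0+a_J^\iota.\]
The two data differ only in cell $J$.

\subsection{Homogenization of the spike trains}
Fix $J$ and $\iota$. We remove the spike trains one at a time, replacing each by its averaged effect. Consider the system
\begin{equation}\label{sys}
i\pa_tw_k=Lw_k+\N(w_k)+\sum_{k<l\le J}Q_l,\qquad0\le k\le J,
\end{equation}
where $w_k(0)$ is $u^{J,\iota}(0)$ with the spike trains of index $l>k$ removed. For $1\le k\le J$, the pair $(\G_k,p_k)$ solves \eqref{ode} on $I_k$ with $w=w_{k-1}$ and $\vs=\vs_k$. Its data are \eqref{init}, with $\iota$ replaced by $0$ if $k<J$. The functions $Q_k$ and $a_k$ are given by \eqref{aQ}, with $w=w_{k-1}$ and $\theta=N_ky$.

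This system has a smooth local solution, which continues as long as the norms $\|w_k\|_X$, $\|\G_k\|_{I_k}$, $\|p_k\|_{I_k}$ are bounded. Note that $w_J=u^{J,\iota}$.

We argue by bootstrap. Let $0<T_*\le\tau_1$ be such that the solution exists on $[0,T_*]$ and satisfies, in every cell $j\le J$,
\begin{equation}\label{boot}
\|\G\|_I\le\s g\zeta(1+\zeta E),\qquad\|p\|_I\le2,\qquad\|w_{j-1}\|_I\le1.
\end{equation}
This holds for small $T_*$. By \eqref{ode} and \eqref{aQ}, it implies
\begin{equation}\label{self}
\|Q\|_X+\|p-1\|_I\les\s^5g^2\zeta^2(1+\zeta E)^2\les\s^5g^2.
\end{equation}
In particular, $\|w_0\|_X\les1$ on $[0,T_*]$.

\begin{lemma}\label{L:hom}
The frequencies $N_k$ can be chosen successively, independently of $J$, $\iota$, and $T_*$, so that \eqref{boot} implies, for $1\le k\le J$,
\[\|w_k-w_{k-1}-a_k\|_X\le g_k^2,\qquad\Big|\|a_k\|_{L^2}^2-\int\vs_k^2|\G_k|^2dy\Big|\le g_k^4,\qquad\|w_k\|_X\le C_k.\]
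Here $C_k$ depends only on $\phi,\s_1,k$, and $N_1,\dots,N_{k-1}$.
\end{lemma}

\begin{proof}
We use induction on $k$ and write $C$ for constants with the stated dependence. Work in cell $k$ and put $w=w_{k-1}$, so that $\|w\|_X\le C$. Since $|\pa_t|\G||\le\s|\G|$, we have $|\G|\ge1/C$, and thus $|p|\le1-1/C$.

We claim that $\Pi_\pm w$, $\G$, and $p$ are bounded by $C$ in $H^1(I)$. Let $\omega=\omega_0(y+2t)$, where $\omega_0$ is smooth and nonincreasing, equals $1$ for $y\le10$, and vanishes for $y\ge11$. Put $H=\N(w)+\sum_{l\ge k}Q_l$. Then
\[\pa_t\Pi_+w=-i\Pi_+H,\qquad(\pa_t-2\pa_y)\Pi_-w=-i\Pi_-H.\]
Since $\pa_t\omega\le0$ and $(\pa_t-2\pa_y)\omega=0$, it follows that
\[\frac d{dt}\|\omega\pa_y\Pi_\pm w\|_{L^2}\le\|\omega\pa_y\Pi_\pm H\|_{L^2}\le\|\omega\pa_yH\|_{L^2}+C\|H\|_{L^2}.\]
The last step uses the $L^2$-boundedness of $[\omega,\Pi_\pm]\pa_y$. Indeed, its kernel in frequency is bounded by $|\widehat{\pa_y\omega}(\xi-\xi')|$.

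The cells of index $l>k$ lie outside the support of $\omega$. They contribute neither to $\omega\pa_yH$ nor to $\omega\pa_yw(0)$. Hence the right-hand side is at most $C(1+D)$, where
\[D=\sum_\pm\|\omega\pa_y\Pi_\pm w\|_{L^2}+\|\pa_y\G\|_{L^2(I)}+\|\pa_yp\|_{L^2(I)}.\]
Differentiating \eqref{ode} in $y$ gives the same bound for the time derivatives of the last two terms. Since $D(0)\le C$, the claim follows. By \eqref{sys}, it also gives $\|\pa_tw\|_{L^2(I)}\le C$.

By Lemma \ref{L:alg}, $w+a_k$ solves the equation for $w_k$ up to the error $-La_k-q$, and it has the same datum. The Fourier coefficients in $\theta$ of $a_k$ and $q$ are supported in $I$. They decay exponentially in the norms of Lemma \ref{L:avg} (with $\dl=1$), with constants $C$. Thus $\|a_k\|_X\le C$, and Lemmas \ref{L:avg} and \ref{L:stab} give $\|w_k-w-a_k\|_X\le CN_k^{-1/2}$. Take $N_k$ large. The $L^2$ estimate follows from the same bounds and Lemma \ref{L:avg}.
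\end{proof}

Lemma \ref{L:iso} now applies to $v=w_{j-1}$ with $a=\sum_{k<j}a_k$, because $\|v-a\|_X\les1$ and $|a_k|\le2\s_k$. In each cell we therefore have
\begin{equation}\label{field}
\|w_{j-1}-b\|_I\le\s^{-1.4},\qquad\|w_{j-1}\|_I\le\s^{-0.98}\qquad\text{on }[0,T_*].
\end{equation}
Let $G$ solve \eqref{G} with $w=w_{j-1}$, $p=p_j$, and the datum $G(0)$ used to define $\G_j(0)$. By linearity,
\begin{equation}\label{split}
\G=Ze^{-i\Theta/2}+\G^\flat,\qquad Z=g\zeta\psi G.
\end{equation}
Here $\G^\flat$ comes from the term $e^{-\s^3}$ in \eqref{init}, so $\|\G^\flat\|_I\les e^{-\s^3+C\s^2}\le e^{-\s}$.

\subsection{Transmission of the signal}
We shall prove, by downward induction on $j$, that
\begin{equation}\label{Pj}
\|G-\iota\zeta Eh\|_I\le\tau^{1/3}\zeta E+\s^{1/2}\qquad\text{on }[0,T_*].
\end{equation}
For $t\ge\tau$, this says that $Z$ is close to $\iota g\psi h$. So the cell is excited if $\iota=1$, and is not if $\iota=0$.

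An excited cell has absorbed part of its pump. The next lemma computes what happens when the depleted pump crosses the target.

\begin{lemma}[Emission]\label{L:emit}
Let $2\le j\le J$, and assume \eqref{Pj} in cell $j$. For $t\le\min(T_*,\tau_{j-1})$, put $V=\chi U_{j-1}$ and let $f$ solve
\[i\pa_tf=Lf+H,\qquad H=Q+2|V|^2f+V^2\bar f,\qquad f(0)=0.\]
Then $\|f\|_X+\|H\|_{L^1}\les m:=\s^3g^2$, and
\[\mathcal I(t):=\int_0^t(t-t')\int H\,dy\,dt'=\pi d^2\eta_{j-1}\Big(-\iota\,\varphi(-2t/\tau_{j-1})e^{-i\s_{j-1}^2t}+O(\tau_{j-1})\Big).\]
\end{lemma}

\begin{proof}
We have $\pi d^2\eta_{j-1}=\frac12M\s^{-3/2}\sim m\s^{-2.52}$. So contributions to $\mathcal I$ of size $O(m\s^{-2.9})$ are negligible.

By \eqref{Pj}, \eqref{G}, and \eqref{field}, we have $\|Z\|_X\les g$ and $\|\pa_tZ\|_X\les\s^{0.02}g$. Put
\[Q^0=\s^3Z^2e^{-i\Theta},\qquad f^0=-i\int_0^tS(t-t')Q^0\,dt'.\]
By \eqref{self}, \eqref{field}, and \eqref{split}, $\|Q-Q^0\|_X\les m\s^{-1.9}$. By Lemma \ref{L:iso}, $\|V-b-r\|_X\le\s^{-2.9}$. Hence $\|f\|_X+\|H\|_{L^1}\les m$ and $\|f-f^0\|_X\les m\s^{-1.9}$. Moreover,
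\begin{equation}\label{slow}
\|\pa_t(e^{i\s^2t}Q^0)\|_X+\|\pa_t(e^{i\s^2t}f^0)\|_X\les\s^{0.02}m,\qquad\|\pa_t(e^{i\s^2t}b)\|_X\les\s^{-0.96}.
\end{equation}
For $f^0$, this is seen by writing it as $-i\int_0^tS(t')Q^0(t-t')\,dt'$.

\emph{The term $Q$.} Let $P=\vs\G^2\bar p$ and $w=w_{j-1}$. A direct computation from \eqref{ode} gives, pointwise on $I$,
\[Q=i\pa_tP-2|w|^2P+O(\s^3g^4)=i\pa_tP+O(m\s^{-3.9}).\]
The contribution of $Q$ is therefore that of $i\int_0^tP\,dt'-itP(0)$, integrated in $y$. We have $P(0)=O(\s g^2\zeta^2)$ and $P=\s^{-2}Q^0+O(m\s^{-4})$. Integration by parts with \eqref{slow} gives $\int_0^tQ^0\,dt'=O(m\s^{-1.9})$. So this contribution is negligible.

\emph{The cubic terms.} Up to negligible errors, we may replace $f$ by $f^0$ and $V$ by $b+r$, and drop the terms quadratic in $r$. The terms $|b|^2f^0$, $b^2\bar f^0$, and $b\bar rf^0$ have $L^1$-norm $O(m\s^{-1.9})$. They oscillate like $e^{-i\s^2t}$ or $e^{-2i\s^2t}$. By \eqref{slow}, one integration by parts in time makes them negligible. There remains
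\[\Phi(t)=2\int r\,(\bar bf^0+b\bar f^0)\,dy.\]

Up to errors $O(\s^{-10})$, the functions $b\bar r$ and $br$ have only negative frequencies, so $S$ acts on them by translation. Also $-iQ^0\bar b=-\s^3\beta(y+2t)Z^2$. By unitarity,
\[\Phi(t)=-4\int_0^t\!\!\int\s^3\beta(y+2t')\operatorname{Re}Z^2(t',y)\;r(y+2t'-2t)\,dy\,dt'+O(m\s^{-10}).\]
The integrand vanishes unless $t'\le\tau$ and $|y|\le\tau^2$. There
\[r(y+2t'-2t)=r(-2t)+O(\tau\s_{j-1}^6\s^{-3/2}),\]
and $r(-2t)=0$ for $t\le\tau$. If $t\ge\tau$, then \eqref{Pj} and $\int\lambda\zeta^4E^2dt'=\frac12(1-\zeta^4)$ give
\[\int_0^t\!\!\int\s^3\beta(y+2t')\operatorname{Re}Z^2\,dy\,dt'=\tfrac12\iota M+O(\Lambda\tau^{1/3}M).\]
Hence, for all $t$,
\[\Phi(t)=-2\iota M\,r(-2t)+O\big(\Lambda\tau^{1/3}\s_{j-1}^6M\s^{-3/2}\big).\]
Since $\tau^{1/3}\le\s_{j-1}^{-33}$, this error is admissible. Finally, the definition of $r$ gives
\[\int_0^t(t-t')\,r(-2t')\,dt'=\tfrac14\s^{-3/2}\varphi(-2t/\tau_{j-1})e^{-i\s_{j-1}^2t}.\qedhere\]
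\end{proof}

\begin{lemma}[Propagation]\label{L:prop}
Let $1\le j\le J$. If $j<J$, assume \eqref{Pj} in cell $j+1$ and put $\iota_j=\iota$. Put $\iota_J=0$. Then, in cell $j$ and for $t\le\min(T_*,\tau)$,
\[\big\|w_{j-1}-U_j+\iota_j\eta\,\varphi(-2t/\tau)e^{-i\s^2t}\big\|_I\les\tau^{1/2}\eta+\s^5g^2\zeta^2(1+\zeta E)^2.\]
\end{lemma}

\begin{proof}
If $j=J$, then $w_{j-1}$ and $U_j$ have the same datum, and the claim follows from Lemma \ref{L:stab}, \eqref{U}, and \eqref{self}.

Let $j<J$ and $U=U_j$. In this proof, we put the origin at $y_{j+1}$, and $d,R,\chi,m,f,H,\mathcal I$ refer to cell $j+1$. The numbers
\[mRd^{-3},\qquad\tau_j^{-1/2}mR^{-3},\qquad\tau_j^{-1/4}m^2,\qquad\s_{j+2}^{-0.9}\]
are all at most $\tau_j\eta_j$. Since $H$ is supported in $|y|\le R$, \eqref{ker} gives
\[f=\frac{\mathcal I(t)}{\pi y^2}+O\Big(\frac{mR}{|y|^3}\Big)\qquad\text{for }|y|\ge d/4,\]
and the $y$-derivative of the remainder is $O(mR|y|^{-4})$. Let $\chi_{\rm far}=1-\chi_0(2y/d)$. By Lemma \ref{L:emit} and the inequality $\|F\|_A^2\les\|F\|_{L^2}\|\pa_yF\|_{L^2}$,
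\begin{equation}\label{far}
\|\chi_{\rm far}f\|_A\les\eta_j,\qquad\big\|f+\iota\eta_j\varphi(-2t/\tau_j)e^{-i\s_j^2t}\big\|_{I_j}\les\tau_j\eta_j.
\end{equation}

We now apply Lemma \ref{L:stab} in $A$ on $[0,t]$, comparing $w_{j-1}$ with $U+f$. The exponential factor is bounded, by \eqref{U}. There are four errors.
\begin{itemize}
\item The data $W_k(0)$ and the sources $Q_k$ with $k\ge j+2$ contribute $O(\s_{j+2}^{-0.9})$.
\item The source $Q_j$ is bounded by \eqref{self}, whose middle expression is nondecreasing in $t$.
\item The terms quadratic or cubic in $f$ are $O(\tau_j^{-1/4}m^2)$.
\item There remains $(1-\chi^2)(2|U|^2f+U^2\bar f)$.
\end{itemize}
The last error, multiplied by $\chi_{\rm far}$, contributes $O(\tau_j^{1/2}\eta_j)$ by \eqref{U} and \eqref{far}. The rest of it is supported in $R/2\le|y|\le3d/8$, where the cutoff $\chi_{\rm mid}=\chi_0(y/d)(1-\chi_0(2y/R))$ equals $1$. Both $U(0)$ and $Q_{j+1}$ vanish on the support of $\chi_{\rm mid}$. So \eqref{loc} gives
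\[\|\chi_{\rm mid}U\|_X\les\tau_j^{-1/4}R^{-1},\qquad\|\chi_{\rm mid}f\|_X\les mR^{-1},\]
and this part is $O(\tau_j^{-1/2}mR^{-3})$. Thus $\|w_{j-1}-U-f\|_A$ obeys the stated bound, and \eqref{far} completes the proof.
\end{proof}

\begin{lemma}[Amplification]
The estimate \eqref{Pj} holds in every cell $j\le J$.
\end{lemma}

\begin{proof}
By downward induction, Lemma \ref{L:prop} is available in cell $j$. Let $w=w_{j-1}$ and $t\le\min(T_*,\tau)$. The difference $D=G-G^*$ has the datum $(\iota-\iota_j)\zeta h$. It solves \eqref{G} with the following additional term in $\pa_tD$:
\[-i\big(|w|^2-|U_j|^2\big)G^*-i\s(wp-U_j)e^{i\Theta}\overline{G^*}.\]
By \eqref{Gstar}, \eqref{self}, and Lemma \ref{L:prop}, this term equals
\[E^{-1}\Big(\iota_j\s\eta\,\varphi(-2t/\tau)e^{i\s^2y/2}+O\big(\s\tau^{1/2}\eta+\s^6g^2\zeta^2(1+\zeta E)^2\big)\Big)\]
in $\|\cdot\|_I$. The main term is supported in $t\le\tau/2$, where $E=1$, and its time integral is $\iota_j\zeta e^{i\s^2y/2}$. The error, divided by $E(t)$, has time integral $O(\tau^{1/2}\zeta+\s^6g^2\zeta^2)=O(\tau^{1/2}\zeta)$.

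Lemma \ref{L:hyp} applies by \eqref{self} and \eqref{field}. Together with Duhamel's formula, it gives
\[\|D(t)-\iota\zeta E(t)h\|_I\les\tau^{1/2}\zeta E(t)+\zeta.\]
Since $\|G^*\|_I\les1$, we obtain $\|G-\iota\zeta Eh\|_I\les\tau^{1/2}\zeta E+1$ for $t\le\tau$. For $t\ge\tau$ the function $E$ is constant, and Lemma \ref{L:hyp} with $t'=\tau$ extends this bound up to $T_*$. It implies \eqref{Pj}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:L2}]
The estimates \eqref{Pj}, \eqref{split}, \eqref{self}, and \eqref{field} strictly improve \eqref{boot}, and Lemma \ref{L:hom} bounds every $w_k$ in $X$. Hence all the estimates above hold with $T_*=\tau_1$, for every $J$ and $\iota$.

By Lemma \ref{L:hom} at $t=0$, we have $\|a_k^\iota\|_{L^2}\le\s_kg_k$. Both sequences of data therefore converge in $L^2$ to
\[u_0=\phi+\sum_{k\ge1}\big(W_k(0)+a_k^0\big),\]
and $\|u_0-\phi\|_{L^2}\les\s_1^{-0.98}<\eps$.

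Fix $j\le J$. The trains $a_k$ with $k>j$ vanish on $I_j$. Lemmas \ref{L:hom} and \ref{L:prop} thus give, at time $\tau_j$,
\[\|u^{J,\iota}-U_j-a_j\|_{L^2(I_j)}\les\s_j^5g_j^2\ll M_j^{1/2}.\]
By Lemma \ref{L:hom}, \eqref{split}, and \eqref{Pj},
\[\|a_j(\tau_j)\|_{L^2}^2=\big(\iota+O(\tau_j^{1/3})\big)M_j.\]
Since $U_j$ does not depend on $\iota$, the two solutions are at distance at least $\frac12M_j^{1/2}$ at time $\tau_j$.
\end{proof}

\end{document}
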